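\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathscr O}\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathscr L}\newcommand{\cM}{\mathscr M}
\newcommand{\p}{\mathfrak p}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}\newcommand{\fc}{\mathfrak c}
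\newcommand{\bu}{\mathbf u}\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frob}{Frob}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Polynomials represented by norm forms]{Polynomials represented by norm forms: beyond dimension one half, and cubic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field satisfying the Hasse norm principle. Shute proved the Hasse principle for $f(t)=\mathbf N_{K/\Q}(\mathbf x)\neq0$ when $f$ is a product of linear and quadratic polynomials and an associated sieve dimension is at most $0.39$. We extend this in two directions. First, we reach dimensions up to $0.64$ when the dimension is shared among many factors. This passes the value $1/2$, at which the beta sieve stops and at which, as we show, the Hasse principle can fail. The new input is a bilinear estimate of Bombieri--Vinogradov type. Secondly, for small dimension we allow one or two irreducible cubic factors, with no congruence hypothesis on $K$. Both results give new cases of the Harpaz--Wittenberg conjecture.
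\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\mathbf N$ be the norm form of a number field $K$ of degree $n$, and let $f\in\Z[t]$ be nonconstant. We study the equation
\begin{equation}\label{eq}
f(t)=\mathbf N(\mathbf x)\neq0.
\end{equation}
It satisfies the \emph{Hasse principle} if solubility over every completion of $\Q$ implies solubility over $\Q$. The same assertion for all constant polynomials is the \emph{Hasse norm principle} for $K$. This holds, for instance, if the Galois closure $\hat K$ has group $S_n$ \cite{KV}.

Colliot-Th\'el\`ene \cite{CT} conjectured that the Brauer--Manin obstruction explains every failure of the Hasse principle for \eqref{eq}. This is known for Ch\^atelet surfaces \cite{CTSSD} and for cubic $f$ and $K$ \cite{CTS}. For arbitrary $K$ it is known when $f$ is an irreducible quadratic \cite{BHB,DSW} or a product of linear polynomials \cite{BM}. Recent work of Achenjang and Woo \cite{AW} covers quadratic $K$ when $f$ has one imaginary quadratic factor and its other factors are linear.

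Irving \cite{Irving} and Shute \cite{Shute} approached \eqref{eq} with the beta sieve. View $G=\Gal(\hat K/\Q)$ as a permutation group on $n$ letters. Let $g(\sigma)$ be the greatest common divisor of the cycle lengths of $\sigma$, and let $T(G)$ be the proportion of $\sigma\in G$ with $g(\sigma)>1$. Suppose that $f$ has $k$ distinct irreducible factors, all of degree at most $2$, and that $j$ of them are quadratics with a root in $\hat K$. Assuming the Hasse norm principle, Shute \cite[Theorem 1.1]{Shute} proves the Hasse principle when
\begin{equation}\label{shute}
T(G)\leq\frac{0.39}{k+j+1}.
\end{equation}
Cubic factors are allowed in \cite{Irving} and \cite[Theorem 1.3]{Shute}, but only if the primes $p$ with $g(\Frob_p)>1$ lie in a sparse union of residue classes. This excludes $G=S_n$.

To state our results, write $f=c\prod_{i=1}^kf_i^{e_i}$ with the $f_i$ primitive, irreducible and pairwise non-proportional, and put $k_i=\Q[t]/(f_i)$. To account for the point at infinity, put $k_0=\Q$ and $e_0=\deg f$. Let $G_i=\Gal(\hat Kk_i/k_i)$, a subgroup of $G$ defined up to conjugacy, and set
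\begin{equation}\label{delta}
\delta_i=\frac{\#\{\sigma\in G_i: g(\sigma)\nmid e_i\}}{\#G_i},\qquad
\Delta=\sum_{i=0}^k\delta_i.
\end{equation}
Then $\delta_i<1$ and $\delta_i\leq[\hat K\cap k_i:\Q]\,T(G)$. We call $k_i$ \emph{relevant} if $\delta_i>0$. The other factors play no role, and may have any degree.

\begin{theorem}\label{main}
Let $K$ satisfy the Hasse norm principle. Suppose that every relevant $k_i$ has degree at most $2$, and that
\begin{equation}\label{064}
\sum_{i}\frac{\delta_i}{1-\delta_i}\leq0.64.
\end{equation}
Then \eqref{eq} satisfies the Hasse principle.
\end{theorem}

In Shute's setting, $\Delta\leq(k+j+1)T(G)$ and $\delta_i\leq2T(G)$. Hence \eqref{064} holds if
\[
T(G)\leq\frac{0.64}{k+j+2.28},
\]
which is weaker than \eqref{shute} for every $k\geq1$.

The number $\Delta$ is the dimension of the underlying sieve problem. Since the primes to be removed are as large as the level of distribution, the beta sieve gives no positive lower bound once $\Delta\geq1/2$. This barrier is genuine: in Example \ref{counter} we construct a counterexample to the Hasse principle with $\Delta=1/2$, all of it coming from one quadratic factor. Theorem \ref{main} passes the barrier when $\Delta$ is shared among several factors.

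Our second result admits cubic factors for every Galois group with $T(G)$ small.

\begin{theorem}\label{cubic}
There is an absolute constant $c_0>0$ with the following property. Let $K$ satisfy the Hasse norm principle, and suppose that every relevant $k_i$ has degree at most $3$. Then \eqref{eq} satisfies the Hasse principle in each of the following cases.
\begin{enumerate}
\item There is one index $i$ with $k_i$ relevant and cubic, and $\Delta\leq1/8$.
\item There are two such indices, and $\Delta\leq c_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Sn}
Let $G=S_n$. Then \eqref{eq} satisfies the Hasse principle in each of the following cases.
\begin{enumerate}
\item $f$ is a product of two coprime irreducible quadratics, neither with a root in $\hat K$, and $n\notin\{2,3,4,6,8,10,12\}$.
\item $f$ is an irreducible cubic and $T(S_n)\leq1/16$. This holds for all primes $n\geq17$ and for all sufficiently large $n$.
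\item The irreducible factors of $f$ have degree at most $3$, at most two of them are cubic, and $n$ is sufficiently large in terms of $k$.
\end{enumerate}
\end{corollary}

For comparison, \cite[Corollary 1.2]{Shute} excludes $22$ values of $n$ in case (1). Our sieve results also apply to the conjecture of Harpaz and Wittenberg \cite[Conjecture 9.1]{HW} on locally split values.

\begin{theorem}\label{HWthm}
Let $P_0,\dots,P_k\in\Q[t]$ be distinct monic irreducible polynomials. Let $a_i$ be the class of $t$ in $k_i=\Q[t]/(P_i)$, and let $L_i/k_i$ be a finite extension. Let $\delta_i$ be the proportion of elements in the Galois group of the normal closure of $L_i/k_i$ that fix no $k_i$-embedding of $L_i$. Suppose that the $k_i$ and $\delta_i$ satisfy the conditions imposed on them in Theorem \ref{main} or in Theorem \ref{cubic}.

Let $S_0$ be a finite set of places of $\Q$, and let $t_v\in\Q_v$ for $v\in S_0$. Then there is $t\in\Q$, arbitrarily close to each $t_v$, such that every prime of $k_i$ not above $S_0$ at which $t-a_i$ has positive valuation lies below a prime of $L_i$ of relative degree one.
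\end{theorem}

Unlike in \cite[Theorem 1.4]{Shute}, the extensions $L_i/k_i$ need not arise by base change from $\Q$.

We follow the general plan of \cite{Irving,Shute}, with three additions. The first is a bilinear estimate (Proposition \ref{typeII}), which leaves room to sieve the other factors even after a very large prime has been extracted from a quadratic factor. Its proof follows the usual pattern of Bombieri--Vinogradov theorems for convolutions \cite{Mot}, and depends on Young's large sieve for rationals \cite{Young}. The second is a beta sieve in which each factor has its own scale. The third concerns cubic factors, where we discard all values with a prime factor beyond the level of distribution, and show by Chebyshev's method that some values remain. Friable values of binary forms were studied by Balog, Blomer, Dartyge and Tenenbaum \cite{BBDT}. For two cubic factors the direct argument just fails, and we need the further saving in Lemma \ref{anti}.

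These results fall short of Colliot-Th\'el\`ene's conjecture. We still need $\Delta$ to be small, and we cannot treat three relevant cubic factors (see Remark \ref{three}). In particular, \cite[Theorem 1.3]{Shute} is not superseded.

\section{Main sieve results for binary forms}\label{sec2}

Let $F_0,\dots,F_k\in\Z[a,b]$ be pairwise non-proportional binary forms, irreducible over $\Q$, with product $F$. Let $S$ be a finite set of primes, containing all $p\leq\deg F$, outside which $F\bmod p$ is nonzero and has no repeated factor.

A \emph{prime of $F_i$} is a pair $\p=(p,L)$, where $p\notin S$ and $L\subset\F_p^2$ is a line through the origin on which $F_i$ vanishes. We write $|\p|=p$. For $\bu\in\Z^2$, we write $\p\mid\bu$ if $\bu\bmod p\in L$. Each prime belongs to only one $F_i$. For each $i$, let $\cP_i$ be a set of primes of $F_i$ such that
\begin{equation}\label{mertens}
\sum_{\p\in\cP_i,\ |\p|\leq y}\frac1{|\p|}=\delta_i\log\log y+c_i+O\Big(\frac1{\log y}\Big)\qquad(y\geq2),
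\end{equation}
where $0\leq\delta_i<1$. We call $\delta_i$ the \emph{density} of $\cP_i$, and put $\cP=\bigcup\cP_i$ and $\Delta=\sum\delta_i$. With finitely many exceptions, the primes of $F_i$ correspond to the degree one prime ideals of the field $k_i$ defined by $F_i$. So the set of all primes of $F_i$ satisfies \eqref{mertens} with density $1$.

Let $q$ be a positive integer whose set of prime factors is $S$. Let $\bu_0\in\Z^2$ be nonzero modulo each $p\in S$, and let $\cB\subset\R^2$ be a bounded nonempty open set. We define
\[
S(\cP,\cB,N)=\#\{\bu\in N\cB\cap\Z^2\text{ primitive}:\ \bu\equiv\bu_0\bmod q,\ \ \p\nmid\bu\text{ for all }\p\in\cP\}.
\]
Let $\beta(\kappa)$ be the sifting limit of the beta sieve of dimension $\kappa$. For $0\leq\delta<1$ and $1/2\leq\kappa<1$, put
\[
I(\delta)=\int_1^2(2-s)^{-\delta}\frac{ds}s,\qquad
\varrho(\kappa)=2^{-\kappa}\kappa\int_{\beta(\kappa)}^2s^{\kappa-1}(s-1)^{-\kappa}\,ds.
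\]

\begin{theorem}\label{sieve2}
Suppose that every $F_i$ has degree at most $2$, and that for some $\kappa\in[1/2,1)$ we have
\begin{equation}\label{criterion}
\Delta\leq\kappa\qquad\text{and}\qquad\sum_i\delta_iI(\delta_i)<\varrho(\kappa).
\end{equation}
Then $S(\cP,\cB,N)\gg N^2(\log N)^{-\Delta}$ for all sufficiently large $N$.
\end{theorem}

\begin{theorem}\label{sieve3}
The same conclusion holds if every $F_i$ has degree at most $3$, and either one $F_i$ is cubic and $\Delta\leq1/8$, or two are cubic and $\Delta\leq c_0$. Here $c_0>0$ is absolute.
\end{theorem}

\section{Levels of distribution}

Implied constants may depend on the data of Section \ref{sec2} and on small positive parameters $\eta,\eps$. Fix a nonzero smooth function $W:\R^2\to[0,1]$ with compact support in $\cB\setminus\{F=0\}$, and put
\[
z=\exp((\log N)^{2/3}),\qquad\cL=\exp((\log N)^{1/3}).
\]
Call $\p$ \emph{large} if $z\leq|\p|\leq N^2$. The letters $\fd,\fe,\fr$ denote sets of large primes, and we write disjoint unions as products. We put $|\fd|=\prod_{\p\in\fd}|\p|$, and write $\fd\mid\bu$ if every member of $\fd$ divides $\bu$. The set of primes of $F_i$ in $\fd$ is denoted by $\fd_i$. We call $\fd$ \emph{separated} if $|\fd|$ is squarefree. In that case the vectors divisible by $\fd$ form a lattice of index $|\fd|$.

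Throughout, $\cC\subset\Z^2$ is a residue class to a modulus $h$ whose prime factors are less than $z$. For separated $\fd$, define
\[
r(\fd,\cC)=\sum_{\bu\in\cC,\ \fd\mid\bu}W(\bu/N)-\frac{N^2}{h^2|\fd|}\int W.
\]

\subsection{A linear estimate}
The following is a variant of the estimates in \cite[Lemma 3.3]{Daniel} and \cite[Section 3]{Shute}.

\begin{lemma}\label{typeI}
If $h\leq N^{\eta/2}$, then $\sum_\fd|r(\fd,\cC)|\ll N^{2-\eta/2}$. The sum is over separated $\fd$ with $|\fd|\leq N^{2-\eta}$ and with $|\fd_i|\leq N^{1-\eta}$ for each linear $F_i$.
\end{lemma}

\begin{proof}
Let $d=|\fd|$, and let $\Lambda$ be the lattice of vectors divisible by $\fd$. We are summing over a coset of $h\Lambda$, whose dual lattice is a rotation of $(hd)^{-1}\Lambda$. By Poisson summation,
\[
r(\fd,\cC)\ll_J\frac{N^2}{h^2d}\sum_{0\neq\bw\in\Lambda}\Big(1+\frac{N|\bw|}{hd}\Big)^{-J}
\]
for every $J>2$. With negligible error we may restrict to $|\bw|\leq hdN^{\eps-1}$, where $\eps=\eta/8$.

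Such a vector has $F(\bw)\neq0$. Otherwise $\bw=l\bw_0$, where $\bw_0$ is a primitive zero of a linear $F_i$. No prime of another form divides $\bw_0$, so $d/|\fd_i|$ divides $l$. This gives $|\bw|\geq dN^{\eta-1}$, a contradiction.

Since $d\mid F(\bw)$, each $\bw$ occurs for $O(N^\eps)$ sets $\fd$. It has weight at most $N^2/(h^2d)\leq N^{1+\eps}/(h|\bw|)$. Summing over $|\bw|\leq hN^{1-\eta+\eps}$ gives $O(N^{2-\eta+3\eps})$.
\end{proof}

\subsection{A bilinear estimate}
Young \cite[Theorem 1.3]{Young} proves that for $R,Y\geq1$ and any complex numbers $c_{a,b}$, supported on coprime positive integers with $ab\leq Y$,
\begin{equation}\label{young}
\sum_{m\leq R}\ \sideset{}{^*}\sum_{\psi\bmod m}\Big|\sum_{a,b}c_{a,b}\psi(a)\overline{\psi(b)}\Big|^2\ll(R^2+Y)^{1+\eps}\sum_{a,b}|c_{a,b}|^2.
\end{equation}
The star restricts to primitive Dirichlet characters.

We transfer this to the ring of integers $\OO$ of a fixed quadratic field. Fix a basis of $\OO$, and let $|\alpha|$ be the length of the coordinate vector of $\alpha$. Call $\alpha$ \emph{primitive} if that vector is primitive. For unramified $p$, let $H_p=(\OO/p)^\times/\F_p^\times$, a group of order $p\pm1$. For squarefree unramified $m$, let $\mathscr X(m)$ be the set of products $\prod_{p\mid m}\chi_p$, where $\chi_p$ is a nontrivial character of $H_p$, extended by zero to $\OO$.

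\begin{lemma}\label{LS}
If $c_\alpha$ is supported on primitive $\alpha$ with $|\alpha|^2\leq Y$, then
\[
\sum_{m\leq R}\sum_{\chi\in\mathscr X(m)}\Big|\sum_\alpha c_\alpha\chi(\alpha)\Big|^2\ll(R^2+Y)^{1+\eps}\sum_\alpha|c_\alpha|^2.
\]
\end{lemma}

\begin{proof}
Let $(a,b)$ be the coordinates of $\alpha$. The four vectors with $ab=0$ are trivially acceptable. Treating each quadrant separately, we may assume that $a,b>0$.

The members of $\mathscr X(p)$ are functions of $a/b\in\mathbb P^1(\F_p)$. They are orthogonal to each other and to the constants, and have squared norm at most $p+1$. Let $c$ be a function on $\mathbb P^1(\F_p)$, and let $\mu$ be its mean on $\F_p^\times$. Bessel's inequality, followed by Parseval's identity on $\F_p^\times$, gives
\begin{align*}
\sum_{\chi\in\mathscr X(p)}\Big|\sum_vc(v)\chi(v)\Big|^2
&\leq(p+1)\sum_v|c(v)-\mu|^2\\
&\leq24\bigg(\sideset{}{^*}\sum_{\psi\bmod p}\Big|\sum_{v\in\F_p^\times}c(v)\psi(v)\Big|^2+p|c(0)|^2+p|c(\infty)|^2+\frac1p\Big|\sum_{v\in\F_p^\times}c(v)\Big|^2\bigg).
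\end{align*}
Inequalities between positive semidefinite Hermitian forms are preserved by tensor products. So the modulus $m$ contributes at most
\[
24^{\omega(m)}\sum_{m_1m_2m_3m_4=m}\frac{m_2m_3}{m_4}\sideset{}{^*}\sum_{\psi\bmod m_1}\Big|\sum_{\substack{m_2\mid a,\ m_3\mid b\\ \gcd(ab,m_4)=1}}c_\alpha\psi(a)\overline{\psi(b)}\Big|^2,
\]
where $\omega(m)$ is the number of prime factors of $m$. Fix $m_2,m_3,m_4$, and apply \eqref{young} to the pairs $(a/m_2,b/m_3)$, with $R$ and $Y$ both divided by $m_2m_3$. The sum over $m_1$ is then
\[
\ll\frac{(R^2+Y)^{1+\eps}}{m_4}\sum_{m_2\mid a,\ m_3\mid b}|c_\alpha|^2.
\]
Summing over $m_2,m_3,m_4$ and using the divisor bound completes the proof.
\end{proof}

In the next result the modulus $|\p\fe\fd|$ may be nearly as large as $N^3$.

\begin{proposition}\label{typeII}
Let $F_i$ be quadratic, and let $\fe$ be a separated set of large primes of $F_i$. Suppose that $P\geq N$ and $P|\fe|\leq N^{2-\eta}$. Let $\cM$ be any set of primes of $F_i$ with $P\leq|\p|<2P$. Then
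\[
\sum_\fd\Big|\sum_{\p\in\cM}r(\p\fe\fd,\cC)\Big|\ll\frac{h^4N^{2-\eta/10}}{|\fe|},
\]
where the sum is over $\fd$ such that $\fd_i=\emptyset$, $\fe\fd$ is separated and $|\fe\fd|\leq N^{1-\eta}$.
\end{proposition}

\begin{proof}
Put $Y=N^2/(P|\fe|)\geq N^\eta$ and $d=|\fd|$. Let $\OO$ be the ring of integers of $k_i$. Choose an injective linear map $\xi:\Z^2\to\OO$ such that $\Nm\xi(\bu)$ is a constant multiple of $F_i(\bu)$. For large $N$, it is an isomorphism modulo every $p\geq z$. It identifies $\p$ and $\fe$ with ideals of $\OO$. Since $\fd_i=\emptyset$, it turns the condition $\fd\mid\bu$ into $\upsilon\xi(\bu)\in\Z+d\OO$, for some $\upsilon\in(\OO/d)^\times$ depending on $\fd$.

Fix integral representatives of the ideal classes. We may assume that $\cM$ lies in one class. Write $\p\fc=(\pi)$ and $\fe\fc'=(\vartheta)$, where $\fc,\fc'$ are representatives. Multiplying by units, we arrange that both conjugates of $\pi$ have absolute value $\asymp P^{1/2}$, and both conjugates of $\vartheta$ have absolute value $\asymp|\fe|^{1/2}$. Each $\pi$ is a bounded integer multiple of a primitive element, and $\pi\vartheta$ is coprime to $d$.

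With $l=\Nm(\fc\fc')$, the elements of $\p\fe$ are the numbers $\pi\vartheta\alpha/l$ with $\alpha\in l(\fc\fc')^{-1}\subset\OO$. This condition on $\alpha$, and membership of $\xi(\cC)$, depend only on $\pi$ and $\alpha$ modulo an integer $h'$, which is a bounded multiple of $h$. At the cost of a factor $O(h^4)$ we fix both classes. After changing $\upsilon$, it suffices to prove
\begin{equation}\label{core}
\sum_\fd\bigg|\sum_\pi\bigg(\sum_{\substack{\alpha\equiv\alpha_0\bmod h'\\ \upsilon\pi\alpha\in\Z+d\OO}}\Phi_\pi(\alpha)-\frac1{dh'^2}\int\Phi_\pi\bigg)\bigg|\ll PYN^{-\eta/10}.
\end{equation}
Here $\OO$ has covolume one, $\Phi_\pi(\alpha)=W_0(\pi\vartheta\alpha/lN)$, and $W_0=W\circ\xi^{-1}$ is smooth with compact support in $(k_i\otimes\R)^\times$. So $\Phi_\pi$ is supported on $0<|\alpha|\ll Y^{1/2}$, and its derivatives of order $J$ are $O_J(Y^{-J/2})$.

Define $\Psi_s=\prod_{p\mid s}\Psi_p$. Here $\Psi_p(\alpha)$ equals $1$ if $p\mid\alpha$, equals $1/\#H_p$ if $\alpha$ is a unit modulo $p$, and is zero otherwise. Orthogonality of characters gives
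\begin{equation}\label{expand}
\one_{\upsilon\pi\alpha\in\Z+d\OO}=\sum_{ms=d}\frac{\Psi_s(\alpha)}{\prod_{p\mid m}\#H_p}\sum_{\chi\in\mathscr X(m)}\chi(\upsilon\pi\alpha).
\end{equation}
We split this sum at $m=Y^{1/8}$, noting that each $d$ arises from $O(N^\eps)$ sets $\fd$.

Suppose first that $m\leq Y^{1/8}$. By inclusion--exclusion,
\[
\Psi_s(\alpha)=\sum_{\ff\mid s\OO}\gamma_\ff\one_{\alpha\in\ff},\qquad|\gamma_\ff|\leq2^{\omega(s)}(\Nm\ff)^{1/2}/s.
\]
The lattice dual to an ideal $\mathfrak a$ has shortest vector of length $\gg(\Nm\mathfrak a)^{-1/2}$. Poisson summation therefore shows that the sum of $\Phi_\pi$ over any coset of $\mathfrak a$ is $(\Nm\mathfrak a)^{-1}\int\Phi_\pi+O(1)$. We apply this to cosets of $h'm\ff$ contained in $\ff$. The sum is empty when $\Nm\ff/Y$ is large, so the error is in fact
\[
\ll\min(1,Y/\Nm\ff)\leq(Y/\Nm\ff)^{1/2}.
\]
The mean of $\Psi_s\chi$ on $\OO/d$ is $1/d$ if $m=1$, and is zero otherwise. Thus the main terms add up to the term subtracted in \eqref{core}. There are $m^2$ classes modulo $m$, so the errors contribute
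\[
\ll N^\eps P\sum_{m\leq Y^{1/8}}\sum_{s\leq N}\frac{m^2Y^{1/2}}s\ll N^{2\eps}PY^{7/8}.
\]

Now consider a range $R<m\leq2R$, where $Y^{1/8}\leq R\leq N^{1-\eta}/|\fe|$. By Fourier inversion on $(k_i\otimes\R)^\times$, the function $W_0$ is an integral of unitary characters $\nu$ against a measure of bounded total variation. So this range contributes
\[
\ll\frac{N^\eps}R\sup_\nu\sum_{s\leq N}\sum_{m\leq2R}\sum_{\chi\in\mathscr X(m)}\Big|\sum_\pi\nu(\pi)\chi(\pi)\Big|\,\Big|\sum_{\substack{0<|\alpha|\ll Y^{1/2}\\ \alpha\equiv\alpha_0\bmod h'}}\Psi_s(\alpha)\nu(\alpha)\chi(\alpha)\Big|.
\]
Write $\alpha=e\alpha'$ with $e$ a positive integer and $\alpha'$ primitive. There are $O(Y/e^2)$ choices of $\alpha'$, and $\Psi_s(\alpha)\leq2^{\omega(s)}\gcd(e,s)/s$. For fixed $s$ and $e$, apply the Cauchy--Schwarz inequality and then Lemma \ref{LS} to both factors. Since $\sum_{e,s\leq N}\gcd(e,s)/(es)\ll N^\eps$, we obtain
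\[
\ll\frac{N^{O(\eps)}}R(R+P^{1/2})(R+Y^{1/2})(PY)^{1/2}
=N^{O(\eps)}PY\Big(\frac R{(PY)^{1/2}}+\frac1{P^{1/2}}+\frac1{Y^{1/2}}+\frac1R\Big).
\]
As $(PY)^{1/2}=N/|\fe|^{1/2}$, the last bracket is $O(N^{-\eta/8})$. Summing over dyadic $R$ proves \eqref{core}.
\end{proof}

\subsection{Removing the small primes}
Put $w(\bu)=W(\bu/N)$ if $\bu$ is primitive, $\bu\equiv\bu_0\bmod q$, and no $\p\in\cP$ with $|\p|<z$ divides $\bu$. Otherwise put $w(\bu)=0$. For $p<z$ with $p\notin S$, let $\Omega_p\subsetneq\F_p^2$ be the union of $\{0\}$ and the lines $L$ with $(p,L)\in\cP$. Define
\[
X=\frac{N^2}{q^2}\Big(\int W\Big)\prod_{p<z,\ p\notin S}\Big(1-\frac{\#\Omega_p}{p^2}\Big)\asymp\frac{N^2}{(\log z)^\Delta}.
\]

\begin{lemma}\label{presieve}
Suppose that $c(\fd)\ll\cL^{O(1)}$. Suppose also that, for some fixed $\eps>0$,
\[
\sum_{\fd\text{ separated}}c(\fd)r(\fd,\cC)\ll N^{2-\eps}
\]
uniformly over classes $\cC$ with $h\leq N^\eps$. Then
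\begin{equation}\label{model}
\sum_\bu w(\bu)\sum_{\fd\mid\bu}c(\fd)=X\sum_\fd\frac{c(\fd)}{|\fd|}+O(N^2/\cL).
\end{equation}
\end{lemma}

\begin{proof}
Only separated sets divide a primitive vector. The other sets contribute $O(N^2\cL^{O(1)}/z)$ on the right, so we may discard them. If $W(\bu/N)\neq0$, then $F(\bu)\neq0$, so $O((\log N)^{1/3})$ large primes divide $\bu$. Hence the inner sum on the left is $O(\cL^{O(1)})$.

Let $n(\bu)$ be the number of $p<z$, $p\notin S$, with $\bu\bmod p\in\Omega_p$. Apart from the $O(N^2/z)$ vectors divisible by a rational prime $p\geq z$, we have
\[
w(\bu)=W(\bu/N)\one_{\bu\equiv\bu_0\bmod q}\one_{n(\bu)=0}.
\]
Let $J=\lfloor(\log N)^{1/3}(\log\log N)^{-1/2}\rfloor$, so that $z^J=N^{o(1)}$. Replace $\one_{n(\bu)=0}$ by $\sum_{l<J}(-1)^l\binom{n(\bu)}l$. The pointwise error is at most $\binom{n(\bu)}J$, and
\[
\sum_{|\bu|\ll N}\binom{n(\bu)}J\ll N^2\frac{O(\log\log N)^J}{J!}\ll_DN^2\cL^{-D}
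\]
for every $D$. The new weight is $W(\bu/N)$ times a signed sum of $N^{o(1)}$ indicator functions of classes $\cC$ with $h=N^{o(1)}$. We apply the hypothesis to each class. The main terms give the corresponding truncation of the product defining $X$. This also differs from $X$ by $O_D(N^2\cL^{-D})$, and \eqref{model} follows.
\end{proof}

\section{Application of the beta sieve}

For a prime $\p$ of $F_i$, define its \emph{size} by
\[
\tau(\p)=\frac{\log|\p|}{\mu_i\log N},\qquad\mu_i=\min(\deg F_i,2),
\]
and put $\tau(\fd)=\sum_{\p\in\fd}\tau(\p)$. Fix a small $\eta>0$. By Lemmas \ref{typeI} and \ref{presieve}, formula \eqref{model} holds whenever $c(\fd)\ll\cL^{O(1)}$ is supported on $\tau(\fd)\leq1-\eta+o(1)$. We use this without further comment. We let $N\to\infty$ first, and then $\eta\to0$. The symbol $\varepsilon(\eta)$ denotes a quantity independent of $N$ that tends to zero with $\eta$.

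Let $V_i(t)$ be the product of $1-1/|\p|$ over large $\p\in\cP_i$ with $\tau(\p)<t$. By \eqref{mertens}, uniformly for $\eta\leq t\leq1$,
\begin{equation}\label{V}
V_i(t)=(t^{-\delta_i}+o(1))V_i(1),\qquad M:=X\prod_iV_i(1)\asymp\frac{N^2}{(\log N)^\Delta}.
\end{equation}
Let $w_t$ be the restriction of $w$ to vectors divisible by no $\p\in\cP$ with $\tau(\p)<t$. Let $\cE_i$ be the set of vectors divisible by some prime of $F_i$ of size at least $1-2\eta$, whether or not that prime lies in $\cP$. Define
\begin{align*}
S_1(t)&=\sum_\bu w_t(\bu),&
S_2^{(i)}&=\sum_{\bu\in\cE_i}w_{1/2}(\bu),\\
S_3^{(i)}&=\sum_{\substack{\p\in\cP_i\\1/2\leq\tau(\p)<1-2\eta}}\ \sum_{\p\mid\bu}w_{1/2}(\bu),&
S_4^{(i)}&=\sum_{\bu\in\cE_i}w_{1-2\eta}(\bu).
\end{align*}
We shall use the two inequalities
\begin{align}
S(\cP,\cB,N)&\geq S_1(1/2)-\sum_i\big(S_2^{(i)}+S_3^{(i)}\big),\label{dec2}\\
S(\cP,\cB,N)&\geq S_1(1-2\eta)-\sum_{\deg F_i\leq2}S_2^{(i)}-\sum_{\deg F_i=3}S_4^{(i)}.\label{dec3}
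\end{align}

\subsection{The beta sieve}
We quote the following from \cite{Iwaniec} and \cite[Chapter 11]{FI}.

\begin{theorem}\label{beta}
Fix $\kappa>0$ and $L\geq1$, and put $\beta=\beta(\kappa)$. Let $\rho$ be a multiplicative function with $0\leq\rho(p)<1$ and
\begin{equation}\label{dimension}
\prod_{x\leq p<y}(1-\rho(p))^{-1}\leq\Big(\frac{\log y}{\log x}\Big)^\kappa\Big(1+\frac L{\log x}\Big)\qquad(2\leq x<y).
\end{equation}
Fix $s\geq\max(1,\beta-1)$ for the upper bound, and $s\geq\beta$ for the lower bound. There are upper and lower bound sieve weights $\lambda_d^\pm\in\{0,\pm1\}$ for the primes $p<Z$, supported on $d\leq Z^s$, such that
\[
\pm\sum_d\lambda_d^\pm\rho(d)\leq\big(\pm\phi_\kappa^\pm(s)+o(1)\big)\prod_{p<Z}(1-\rho(p))
\]
as $Z\to\infty$, uniformly in $\rho$. The functions $\phi_\kappa^\pm$ depend only on $\kappa$. For $\kappa<1$ we have $1\leq\beta<2$, and there are constants $A=A(\kappa)>0$ and $B=B(\kappa)$ with
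\[
\phi_\kappa^+(1)=A,\qquad s^\kappa\phi_\kappa^-(s)=B+\kappa A\int_\beta^st^{\kappa-1}(t-1)^{-\kappa}\,dt\quad(\beta\leq s\leq2).
\]
If $\kappa\geq1/2$ then $B=0$. If $\kappa\leq1/2$ then $\beta=1$. Finally, $A,B\to1$ as $\kappa\to0$.
\end{theorem}

The dimension of a set of primes is unchanged when all their logarithms are multiplied by a constant. This lets us give each form its own sifting range.

\begin{lemma}\label{scaled}
For each $i$, fix a set of primes of $F_i$ satisfying \eqref{mertens} with some density $\kappa_i$, where $\sum\kappa_i\leq\kappa$. Let $t_i\in[\eta,1]$. Let $\cQ_i$ be any subset of the $i$th set consisting of large primes of size less than $t_i$, and put $\cQ=\bigcup\cQ_i$. For $s$ as in Theorem \ref{beta}, there are weights $\lambda^\pm(\fd)\in\{0,\pm1\}$, supported on $\fd\subset\cQ$ with $\sum_i\tau(\fd_i)/t_i\leq s+o(1)$, such that
\[
\sum_{\fd\subset\fr}\lambda^-(\fd)\leq\one_{\fr=\emptyset}\leq\sum_{\fd\subset\fr}\lambda^+(\fd)\qquad(\fr\subset\cQ)
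\]
and
\[
\pm\sum_\fd\frac{\lambda^\pm(\fd)}{|\fd|}\leq\big(\pm\phi_\kappa^\pm(s)+o(1)\big)\prod_{\p\in\cQ}\Big(1-\frac1{|\p|}\Big).
\]
The terms $o(1)$ are uniform in the $t_i$ and in $\cQ$.
\end{lemma}

\begin{proof}
Put $Z=N^6$, and $\ell(\p)=\tau(\p)/t_i<1$ for $\p\in\cQ_i$. Then $|\p|\leq Z^{\ell(\p)/3}$, so only $O(Z^{\ell(\p)/3})$ members $\p'$ of $\cQ$ have $\ell(\p')\leq\ell(\p)$. Working in increasing order of $\ell$, we can therefore choose distinct rational primes $\tilde\p\in(Z^{\ell(\p)}/2,Z^{\ell(\p)}]$. Put $\rho(\tilde\p)=1/|\p|$, and $\rho(p)=0$ at all other primes.

If $\p\in\cQ_i$ and $x\leq\tilde\p<y$, then $x^{\mu_it_i/6}\leq|\p|<(2y)^{\mu_it_i/6}$. Hence \eqref{mertens}, together with $\sum_{\p\in\cQ}|\p|^{-2}\ll1/z$, gives \eqref{dimension} with $L=O(1)$. Now transfer the weights of Theorem \ref{beta} to $\cQ$. A set $\fd$ in their support has $O((\log N)^{1/3})$ members, so $\sum_{\p\in\fd}\ell(\p)\leq s+o(1)$.
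\end{proof}

We record a special case, which we call the \emph{crude sieve}. Take $\kappa=2$, $s=\beta(2)$, and every $t_i$ equal to the absolute constant $\tau_0=1/(4\beta(2))$. Since $\Delta<1$, we may take for $\cQ$ any set of large primes of size less than $\tau_0$, each of which lies in $\cP$ or belongs to one specified form. The upper bound weights are supported on $\tau(\fd)\leq1/4+o(1)$, and $C_0=\phi_2^+(\beta(2))$ is absolute.

In all other applications, $\kappa$ is fixed with $\Delta\leq\kappa<1$, and $\cQ_i$ consists of all large $\p\in\cP_i$ of size less than $t_i$.

\subsection{The sum $S_1$}
Apply the lower bound sieve with every $t_i=t$ and $s=(1-\eta)/t$. Provided that $s\geq\beta$, we obtain
\begin{equation}\label{S1}
S_1(t)\geq\big(t^{-\Delta}\phi_\kappa^-((1-\eta)/t)+o(1)\big)M.
\end{equation}

\subsection{The sums $S_2^{(i)}$}
Let $\deg F_i\leq2$. If $\bu\in\cE_i$ and $w(\bu)\neq0$, then $0<|F_i(\bu)|\ll N^{\mu_i}$. So no prime of $F_i$ with size in $[3\eta,\tau_0)$ divides $\bu$. Apply the crude sieve to these primes together with the large members of $\cP$ of size less than $\tau_0$. The primes of $F_i$ outside $\cP$ have density $1-\delta_i>0$, and so
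\begin{equation}\label{S2}
S_2^{(i)}\leq\big(C_0\tau_0^{-2}(3\eta)^{1-\delta_i}+o(1)\big)M=(\varepsilon(\eta)+o(1))M.
\end{equation}

\subsection{The sums $S_3^{(i)}$}
Again let $\deg F_i\leq2$. Divide the primes $\p$ in $S_3^{(i)}$ into $O(\log N)$ sets $\cM$ on which $P\leq|\p|<2P$. Here $P=N^{\mu_iu}$ with $1/2\leq u<1-2\eta$. For each set, use the upper bound sieve with $s=1$ and
\[
t_i=1-\eta-u,\qquad t_j=\tfrac12-\eta\quad(j\neq i).
\]
Since $t_i\leq t_j$, every $\fd$ in the support has $\tau(\fd)\leq1/2-\eta+o(1)$ and $\tau(\fd_i)\leq t_i+o(1)$. Thus
\[
|\fd|\leq N^{1-\eta},\qquad2P|\fd_i|\leq N^{\mu_i-\eta/2}.
\]

We claim that Lemma \ref{presieve} applies to the coefficients $c(\p\fd)=\lambda^+(\fd)$ for $\p\in\cM$. If $F_i$ is linear, this follows from Lemma \ref{typeI} with $\eta/2$ in place of $\eta$. If $F_i$ is quadratic, fix $\fe=\fd_i$ and apply Proposition \ref{typeII}, again with $\eta/2$. The claim follows on summing over $\fe$, since $\sum_\fe1/|\fe|\ll(\log N)^{O(1)}$.

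By \eqref{V}, the set $\cM$ contributes at most
\[
(A+o(1))M(1-\eta-u)^{-\delta_i}(\tfrac12-\eta)^{\delta_i-\Delta}\sum_{\p\in\cM}\frac1{|\p|}+O(N^2/\cL).
\]
Partial summation and \eqref{mertens} now give
\begin{equation}\label{S3}
\begin{split}
S_3^{(i)}&\leq\Big(A(\tfrac12-\eta)^{\delta_i-\Delta}\,\delta_i\int_{1/2}^{1-2\eta}(1-\eta-u)^{-\delta_i}\frac{du}u+o(1)\Big)M\\
&=\big(2^\Delta A\,\delta_iI(\delta_i)+\varepsilon(\eta)+o(1)\big)M.
\end{split}
\end{equation}
Using only Lemma \ref{typeI}, with every $t_j$ equal to $1-\eta-u$, we would have obtained $I(\Delta)$ in place of $I(\delta_i)$.

\subsection{The sums $S_4^{(i)}$}
Let $F_i$ be cubic. Let $\fr(\bu)$ be the set of large primes of $F_i$ of size less than $1-2\eta$ that divide $\bu$, and put
\[
U(\bu)=\tfrac32+\eta-\tau(\fr(\bu)).
\]
Suppose that $w(\bu)\neq0$. As $\bu$ is primitive, the primes dividing it lie over distinct rational primes. Since $0<|F_i(\bu)|\ll N^3$, the sizes of those belonging to $F_i$ add up to at most $3/2+o(1)$. Therefore
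\begin{equation}\label{U}
U(\bu)\geq0,\qquad\text{and}\qquad U(\bu)\geq1-2\eta\quad\text{if }\bu\in\cE_i.
\end{equation}

\begin{lemma}\label{cheb}
For fixed $0<\theta\leq1/4$, we have
\[
\sum_\bu w_{1-2\eta}(\bu)U(\bu)\leq\Big(A\theta^{-\Delta}\big(\tfrac12+(1+\delta_i)\theta\big)+\varepsilon(\eta)+o(1)\Big)M.
\]
\end{lemma}

\begin{proof}
Use the upper bound sieve with $s=1$ and every $t_j=\theta$. Let $\mathscr R$ be the set of large primes of $F_i$, outside $\cQ$, of size less than $1-\theta-2\eta$. Since $U\geq0$, the sum is at most
\[
\sum_\bu w(\bu)\Big(\sum_{\fd\mid\bu}\lambda^+(\fd)\Big)\Big(\tfrac32+\eta-\sum_{\p\in\mathscr R,\ \p\mid\bu}\tau(\p)\Big).
\]
Here $\tau(\p\fd)\leq1-2\eta+o(1)$, so \eqref{model} applies. Its main term factorises, because $\mathscr R$ and $\cQ$ are disjoint. By \eqref{mertens},
\[
\sum_{\p\in\mathscr R}\frac{\tau(\p)}{|\p|}=1-\theta-2\eta-\delta_i\theta+o(1).
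\]
The result follows from Lemma \ref{scaled} and \eqref{V}.
\end{proof}

As $\theta=\kappa\to0$, this bounds $S_4^{(i)}$ by just over $M/2$, which is not quite enough for two cubic forms. Equality would require $\tau(\fr(\bu))$ to be close to $1/2$ on most of $\cE_i$. The next lemma rules this out.

\begin{lemma}\label{anti}
There is an absolute constant $C_1\geq3$ such that, for fixed $0<\zeta\leq1/10$,
\[
\sum_{|\tau(\fr(\bu))-1/2|\leq\zeta}w_{1-2\eta}(\bu)\leq(C_1\zeta+o(1))M.
\]
\end{lemma}

\begin{proof}
Let $\mathscr G$ be the set of large primes of $F_i$ outside $\cP$, and put $\Pi=\prod_{\p\in\mathscr G}(1+1/|\p|)$. Each vector counted has $\fr(\bu)=\fr$ for some $\fr\subset\mathscr G$ with $|\tau(\fr)-1/2|\leq\zeta$. Let $\cQ(\fr)$ be the set of large primes outside $\fr$, of size less than $\tau_0$, that lie in $\cP\cup\mathscr G$. Then $\fr\mid\bu$, and no member of $\cQ(\fr)$ divides $\bu$.

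Apply the crude sieve to each $\cQ(\fr)$, and sum over $\fr$. The resulting coefficients are supported on sets of size at most $0.85+o(1)$. They are $O(\cL^{O(1)})$, since each such set has $O((\log N)^{1/3})$ members. Hence \eqref{model} applies. As $\sum_{\p\in\fr}1/|\p|=o(1)$, our sum is at most
\[
(C_0\tau_0^{-2}+o(1))\frac M\Pi\sum_\fr\frac1{|\fr|}+o(M).
\]
For any interval $J\subset[0,1]$, the sum of $\tau(\p)/|\p|$ over primes of $F_i$ with size in $J$ is at most the length of $J$ plus $o(1)$, uniformly in $J$. Since $\tau(\fr)\geq2/5$, we deduce that
\[
\sum_\fr\frac1{|\fr|}\leq\frac52\sum_\fr\frac{\tau(\fr)}{|\fr|}\leq\frac52\sum_{\fe\subset\mathscr G}\frac1{|\fe|}\sum_{\substack{\p\in\mathscr G\\|\tau(\p)+\tau(\fe)-1/2|\leq\zeta}}\frac{\tau(\p)}{|\p|}\leq(5\zeta+o(1))\Pi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sieve2}}
By Theorem \ref{beta}, $\phi_\kappa^-(2)=A\varrho(\kappa)$. Inserting \eqref{S1}, \eqref{S2} and \eqref{S3} into \eqref{dec2} gives
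\[
S(\cP,\cB,N)\geq\Big(2^\Delta A\Big(\varrho(\kappa)-\sum_i\delta_iI(\delta_i)\Big)-\varepsilon(\eta)+o(1)\Big)M.
\]
For small $\eta$, this is $\gg M$ by \eqref{criterion}. \qed

\subsection{Proof of Theorem \ref{sieve3}}
Let $\Delta\leq\kappa<1/2$. By \eqref{dec3}, \eqref{S1} and \eqref{S2},
\begin{equation}\label{cubicend}
S(\cP,\cB,N)\geq(B-\varepsilon(\eta)+o(1))M-\sum_{\deg F_i=3}S_4^{(i)}.
\end{equation}

If there is one cubic form, take $\kappa=1/8$ and $\theta=1/16$. Then \eqref{U} and Lemma \ref{cheb} give
\[
S_4^{(i)}\leq\Big(\frac{73\sqrt2}{128}A+\varepsilon(\eta)+o(1)\Big)M.
\]
We have $73\sqrt2/128<0.81$, whereas $B/A>0.86$ by \eqref{BA} below. This proves the first case.

If there are two cubic forms, take $\zeta=1/(4C_1)$, $\theta=\kappa\leq1/4$ and $\eta<\zeta/3$. Let $\bu\in\cE_i$ with $w(\bu)\neq0$. By \eqref{U} we have $\tau(\fr(\bu))\leq1/2+\zeta$. So either $\bu$ is counted in Lemma \ref{anti}, or $U(\bu)\geq1+\zeta$. In both cases,
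\[
1+\zeta\leq U(\bu)+(\zeta+2\eta)\one_{|\tau(\fr(\bu))-1/2|\leq\zeta}.
\]
Lemmas \ref{cheb} and \ref{anti} now give
\[
S_4^{(i)}\leq\Big(\frac{A\kappa^{-\kappa}(1/2+2\kappa)+\zeta/4}{1+\zeta}+\varepsilon(\eta)+o(1)\Big)M.
\]
As $\kappa\to0$, the fraction tends to $(1/2+\zeta/4)/(1+\zeta)<1/2$, while $B\to1$. So there is an absolute value $\kappa=c_0>0$ for which twice the fraction is less than $B$. The second case follows from \eqref{cubicend}. \qed

\begin{remark}\label{three}
The expected proportion of values of a cubic form with a prime factor exceeding $N^2$ is $\log(3/2)>1/3$. For three cubic forms, one would therefore need information about the intersections of the sets $\cE_i$.
\end{remark}

\subsection{Details of the numerical computations}
Expanding geometric series, after the substitutions $y=2-s$ and $y=1-1/s$ respectively, gives
\[
I(\delta)=\sum_{l\geq1}\frac{2^{-l}}{l-\delta},\qquad
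\varrho(\kappa)=2^{-\kappa}\kappa\sum_{l\geq1}\frac{2^{\kappa-l}-(1-1/\beta(\kappa))^{l-\kappa}}{l-\kappa}.
\]
The first formula shows that
\begin{equation}\label{Ibound}
I(\delta)\leq\frac{\log2}{1-\delta},\qquad I(1/5)<0.837.
\end{equation}
The tabulated sifting limits (see \cite{Iwaniec} and \cite[Section 11.19]{FI}) satisfy $\beta(0.6)<1.105$ and $\beta(0.65)<1.193$. The series for $\varrho$ then exceeds $1.287$ and $1.083$ respectively, so
\begin{equation}\label{rho}
\varrho(0.6)>0.509,\qquad\varrho(0.65)>0.448>0.64\log2.
\end{equation}

For $\kappa<1/2$, the formulae \cite[(11.62), (11.63)]{FI}, also recorded in \cite[Section 4.9]{Shute}, give
\[
\frac AB=\frac1{\Gamma(1-\kappa)}\int_0^\infty y^{-\kappa}e^{-y+\kappa E_1(y)}\,dy,\qquad E_1(y)=\int_y^\infty\frac{e^{-x}}x\,dx.
\]
With $\gamma$ denoting Euler's constant, we have
\[
E_1(y)=-\gamma-\log y+\int_0^y\frac{1-e^{-x}}x\,dx\leq-\gamma-\log y+y.
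\]
Hence, for $\kappa=1/8$,
\begin{equation}\label{BA}
\frac BA\geq e^{\gamma/8}\Big(\frac78\Big)^{3/4}\frac{\Gamma(7/8)}{\Gamma(3/4)}>0.86.
\end{equation}

\section{Application to the Hasse principle}

\subsection{Reduction to the sieve problem}
We use the reduction of \cite[Section 2]{Irving} and \cite[Section 5.1]{Shute}, keeping track of multiplicities. Let $F_0(a,b)=b$, and let $F_i$ be the homogenisation of $f_i$ for $i\geq1$.

\begin{proposition}\label{reduction}
Let $K$ satisfy the Hasse norm principle, and define $\delta_i$ by \eqref{delta}. Suppose that, after the forms with $i\geq1$ and $\delta_i=0$ are omitted, the hypotheses of Theorem \ref{sieve2} or Theorem \ref{sieve3} hold. Then \eqref{eq} satisfies the Hasse principle.
\end{proposition}

\begin{proof}
Choose $S$ as in Section \ref{sec2} for the product of all the $F_i$, and include the primes that divide $c$ or ramify in $K$. For $p\notin S$, the residue degrees of $p$ in $K$ are the cycle lengths of $\Frob_p$. So $y\in\Q_p^\times$ is a norm from $K\otimes\Q_p$ if and only if $g(\Frob_p)\mid v_p(y)$.

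Let $\cP_i$ be the set of primes $(p,L)$ of $F_i$ with $g(\Frob_p)\nmid e_i$. A prime of $F_i$ corresponds to a degree one prime of $k_i$, whose Frobenius element in $G_i$ is conjugate in $G$ to $\Frob_p$. Thus $\cP_i$ is empty if $\delta_i=0$. In general, the Chebotarev density theorem for $\hat Kk_i/k_i$, with its classical error term, gives \eqref{mertens}.

Suppose that \eqref{eq} has a solution with $t=t_v$ over each $\Q_v$. The nonzero local norms form an open subset of $\Q_v$. So we can choose $q$, $\bu_0$ and a small disc $\cB$ about $(t_\infty,1)$ with the following property: for every $(a,b)\in N\cB$ congruent to $\bu_0$ modulo $q$, the value $f(a/b)$ is a nonzero local norm at all places in $S\cup\{\infty\}$.

The sieve theorem provides such a primitive vector divisible by no member of $\cP$. Let $p\notin S$. Then $p$ divides at most one $F_i(a,b)$. If it divides none, $f(a/b)$ is a $p$-adic unit. If it divides $F_i(a,b)$, then $g(\Frob_p)\mid e_i$ and $e_i\mid v_p(f(a/b))$. Hence $f(a/b)$ is a norm everywhere locally, and so is a norm from $K$.
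\end{proof}

The proof also shows that $t$ can be taken arbitrarily close to finitely many prescribed $t_v$.

\subsection{Proof of Theorems \ref{main} and \ref{cubic}}
If \eqref{064} holds, then \eqref{Ibound} and \eqref{rho} give \eqref{criterion} with $\kappa=0.65$. So Theorem \ref{main} follows from Proposition \ref{reduction}. Theorem \ref{cubic} follows directly from the same proposition. \qed

\begin{example}\label{counter}
We construct a counterexample to the Hasse principle with $\Delta=1/2$. It is built on the classical failure of the Hasse norm principle for $\Q(\sqrt{13},\sqrt{17})$.

In every $\Q_v$, at least one of $13$, $17$ and $221$ is a square. The Hilbert symbols $(13,17)_v$, $(13,-1)_v$ and $(17,-1)_v$ are all trivial. So by Witt's criterion \cite{Witt}, there is a Galois extension $K/\Q$ containing $\sqrt{13}$ and $\sqrt{17}$ whose group $G$ is quaternion of order $8$. Every decomposition group has image of order at most $2$ in $G^{\rm ab}$. It is therefore cyclic, and it has order $4$ when this image is nontrivial. Since $H^3(G,\Z)=0$, the field $K$ satisfies the Hasse norm principle \cite[Section 11.4]{Tate}.

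Choose an odd prime $p$, unramified in $K$, modulo which $17$ is a square and $13$ is not. The idele equal to $p^2$ at $p$ and to $1$ elsewhere has trivial Artin symbol in $G^{\rm ab}$. By global reciprocity, there is $c\in\Q^\times$ that is a local norm at every $v\neq p$ and has $v_p(c)\equiv2\bmod4$. Multiplying by an eighth power, we take $c\in\Z$. Let
\[
f(t)=c(t^2-17)^2.
\]
Here $g(\sigma)$ is the order of $\sigma$. Since $e_0=4$, we have $\delta_0=0$. Since $e_1=2$ and $G_1$ is cyclic of order $4$, we have $\delta_1=1/2$.

The equation is everywhere locally soluble. For $v\neq p$, take $|t|_v$ so large that $t^2-17$ is a square in $\Q_v$. Then $f(t)/c$ is a fourth power, and hence a local norm. At $p$, take $v_p(t^2-17)=1$.

Suppose that there is a rational solution, and put $y=t^2-17$. At $p$ we need $4\mid v_p(cy^2)$, so $v_p(y)$ is odd and $(y,13)_p=-1$. We claim that $(y,13)_v=1$ for all $v\neq p$. This is clear if $13$ is a square in $\Q_v$. If $221$ is a square, then $(y,13)_v=(y,17)_v=1$. In the remaining case, the local extension is cyclic of degree $4$ and contains $\sqrt{13}$. As $y^2$ is a local norm, the Artin symbol of $y$ has order at most $2$, so it fixes $\sqrt{13}$. This proves the claim, which contradicts Hilbert reciprocity.

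The substitution $s\mapsto2/s$ shows that $\varrho(1/2)=\frac12I(1/2)$. So the strict inequality in \eqref{criterion} cannot be relaxed.
\end{example}

\subsection{Proof of Corollary \ref{Sn}}
The Hasse norm principle holds by \cite{KV}. Write $T(n)=T(S_n)$, and let $T_d(n)$ be the proportion of $\sigma\in S_n$ with $d\mid g(\sigma)$. It is shown in \cite[Section 5.4]{Shute} that, for $d\mid n$,
\[
T_d(n)=\prod_{l=1}^{n/d}\frac{dl-d+1}{dl},\qquad T(n)=-\sum_{d\mid n,\ d>1}\mu(d)T_d(n),
\]
where $\mu$ is the M\"obius function. It is also shown there that $T(n)\to0$, and that $T(n)<0.141$ unless
\[
n\in\{2,3,\dots,10,12,14,15,16,18,20,22,24,26,28,30,36,42,48\}.
\]
Evaluating the formula at these integers gives $T(n)\leq1/5$ for all $n\notin\{2,3,4,6,8,10,12,14,18\}$. The closest cases are $T(5)=1/5$, $T(16)<0.197$ and $T(24)<0.198$.

In case (1), we have $\delta_1=\delta_2=T(n)$ and $\delta_0\leq T(n)$. We verify \eqref{criterion} with $\kappa=0.6$. If $T(n)\leq1/5$, then $\Delta\leq0.6$ and
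\[
\sum_i\delta_iI(\delta_i)\leq0.6\,I(1/5)<0.503<\varrho(0.6).
\]
If $n=14$ or $18$, then $T(n)<0.227$. Since $e_0=4$, the number $\delta_0$ equals $T_7(14)$ or $T_3(18)$, and so is less than $0.112$. Thus $\Delta<0.6$, and \eqref{Ibound} gives $\sum\delta_iI(\delta_i)<0.495$. Proposition \ref{reduction} now applies.

In case (2), we have $n\geq16$, because $T(n)\geq1/n$ for $n\geq 2$ (the case $n=1$ is trivial). So $S_n$ has no subgroup of index $3$, and $\hat K\cap k_1=\Q$. Hence $\Delta\leq2T(n)\leq1/8$. For prime $n$ we have $T(n)=1/n$. In case (3), we have $\Delta\leq(3k+1)T(n)\to0$. These two cases follow from Theorems \ref{main} and \ref{cubic}. \qed

\section{Application to the Harpaz--Wittenberg conjecture}

\begin{proof}[Proof of Theorem \ref{HWthm}]
Let $F_i$ be a primitive integral multiple of the homogenisation of $P_i$. Choose $S$ as in Section \ref{sec2}. Enlarge it to contain the primes in $S_0$, the primes ramified in some $L_i$, and the primes at which some $P_i$ is not integral. For $p\in S\setminus S_0$, choose $t_p$ with $|t_p|_p$ so large that every $t_p-a_i$ has negative valuation at all primes above $p$. Choose $q,\bu_0,\cB$ so as to force $t=a/b$ to be close to $t_v$ for all $v\in S\cup S_0$.

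The primes of $F_i$ correspond to the degree one primes of $k_i$ outside $S$. Let $\cP_i$ consist of those above which $L_i$ has no prime of relative degree one. By the Chebotarev density theorem, $\cP_i$ satisfies \eqref{mertens} with density $\delta_i$. It is empty when $\delta_i=0$, and we omit those forms. If no forms remain, any primitive vector satisfying the local conditions will do. Otherwise, Theorem \ref{sieve2} with $\kappa=0.65$, or Theorem \ref{sieve3}, provides such a vector $(a,b)$ divisible by no member of $\cP$.

Let $\mathfrak q$ be a prime of $k_i$, not above $S_0$, at which $t-a_i$ has positive valuation. By the choice of the $t_p$, it lies above a prime $p\notin S$. Then $t$ is $p$-integral, and $\mathfrak q$ is the degree one prime attached to the root $t\bmod p$ of $P_i$. The corresponding prime of $F_i$ divides $(a,b)$, so it does not lie in $\cP_i$. Hence $L_i$ has a prime of relative degree one above $\mathfrak q$.
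\end{proof}

\end{document}
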